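# Mean Field Dynamical Exponents of the Spin Glass beyond the Hartree–Fock Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quench of the soft-spin Sherrington–Kirkpatrick (SK) model to its critical temperature. For every sufficiently small quartic coupling we prove, from the full Mean Field equations, that the remanent magnetization decays as $t^{-5/4}$ and the non linear susceptibility grows as $t^{1/2}$. No term of the self-energy is dropped and no scaling form is assumed. We also prove that the correlation along a path of $n$ bonds becomes Gaussian in $n$. At tree level this gives the overlap-overlap correlation function for $d\ge6$ in closed form, with $z=4$ and stretching exponent $4/3$.

## 1 Introduction

The dynamical exponents of a spin glass are usually measured after a sudden quench to $T_c$. Parisi, Ranieri, Ricci-Tersenghi and Ruiz-Lorenzo [1] did this in six dimensions. They found $z\simeq4$ from the energy, from the susceptibility and from an empirical fit to the overlap-overlap correlation function. They also studied the remanent magnetization [2], $M(t)\sim t^{-\lambda}$. For the soft-spin SK model they obtained $\lambda=5/4$, using the Hartree–Fock approximation and a power law ansatz.

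That approximation turns the problem into a spherical model, which can be solved [3,4], also rigorously [5]. It is not exact. At second order in the quartic coupling $u$ the self-energy contains the memory term $18u^2C^2R$, which moves $T_c$ and changes the unit of time. Moreover $\lambda$ is delicate: a residual temperature shift of order $t^{-1/2}$ would already change it.

Caltagirone, Parisi and Rizzo [6] gave a general theory of such quenches, based on a scaling ansatz. Szamel [7] recently used power counting to argue that the equilibrium memory kernel of the Ising SK model decays as $t^{-5/2}$. On the rigorous side, Mean Field equations of this kind have been controlled at long times at high temperature, where the kernels decay exponentially [8]. For Ising spins at $T_c$, a random limit is known on the finite-size time scale $N^{2/3}$ [9]. To our knowledge, $\lambda=5/4$ has not been proved for any non-spherical spin glass.

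In this paper we prove it for the soft-spin model of [1] at small but finite coupling, at the exact $T_c$. We also obtain the spatial structure of the correlations, and use it to compute the function that was fitted in [1].

## 2 Dynamics and observables

The Hamiltonian is

$$\beta\mathcal H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_i\Big(\frac a2\sigma_i^2+\frac u4\sigma_i^4\Big),\qquad \overline{J_{ij}^2}=\frac1N. \tag{1}$$

After rescaling spins and time this is the model of [1], with $a=T$ and $u=gT^2/6$. The spins start as independent standard Gaussians and follow the Langevin equation. For $N\to\infty$ one obtains a single spin in a bath $(R,C)$ [10,11]:

$$\dot x_t=-ax_t-ux_t^3+\int_0^tR(t,s)x_s\,ds+w_t,\qquad \mathbb E\,w_tw_s=2\delta(t-s)+C(t,s). \tag{2}$$

Here $w$ is Gaussian and independent of $x_0$. The self-consistency conditions are

$$C(t,s)=\mathbb E\,x_tx_s,\qquad R=\mathbb E\,\mathcal R,\qquad \mathcal R=\frac{\delta x}{\delta w}=(\partial+a+3ux^2-R)^{-1}. \tag{3}$$

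Kernels are multiplied as integral operators. We take (2) and (3) as the definition of the infinite-range model. They are causal, so Picard iteration gives a unique solution for as long as $R$ and $C$ stay bounded.

At the critical point the measure $\propto e^{-(a-1)x^2/2-ux^4/4}dx$ has unit variance. We always fix $a=2-3u+O(u^2)$ by this condition.

For any bath, self-consistent or not, put $R'=\mathbb E\mathcal R$ and $m_t=3u\,\mathbb Ex_t^2$. Define the self-energy $\Sigma$ and the induced noise $\Delta$ by

$$R'^{-1}=\partial+a+m-\Sigma-R,\qquad \zeta=-ux^3+mx-\Sigma x,\qquad \Delta(t,s)=\mathbb E\,\zeta_t\zeta_s. \tag{4}$$

Then $x=R'(w+x_0\delta+\zeta)$. It follows that $\zeta$ has no part linear in $(w,x_0)$, and so is uncorrelated with them. The Hartree–Fock approximation is $\Sigma=\Delta=0$.

At self-consistency, $\Gamma:=\partial+a+m-\Sigma$ equals $R+R^{-1}$. Also $C=R(C+D)R^T$, where $D=2\delta(t-s)+\delta(t)\delta(s)+\Delta$.

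Let $\rho(dk)=\sqrt{k(4-k)}\,dk/2\pi$ on $[0,4]$. Its orthonormal polynomials are $U_n(2-k)$, where $U_n(2\cos\vartheta)=\sin((n+1)\vartheta)/\sin\vartheta$. Their generating function gives $G_k:=(\Gamma-2+k)^{-1}=\sum_nU_n(2-k)R^{n+1}$. Hence, exactly,

$$R=\int\rho(dk)\,G_k,\qquad C=\int\rho(dk)\,G_kDG_k^T. \tag{5}$$

The kernel $G_k$ propagates the eigenvector of $J$ with eigenvalue $2-k$. Its mean square amplitude and the non linear susceptibility are

$$S_k(t)=(G_kDG_k^T)(t,t)=\sum_nc_n(t)U_n(2-k),\qquad \chi(t)=\int\rho(dk)\,S_k^2=\sum_nc_n^2. \tag{6}$$

Since $U_n(J)$ sums over non-backtracking paths, $c_n$ is the correlation carried by a path of $n$ bonds, divided by the product of its couplings. The remanent magnetization is $M(t)=C(t,0)$. It equals $R(t,0)$ by Gaussian integration by parts.

**Theorem.** *There is $u_0>0$ such that for $0<u<u_0$ the solution exists for all times, and there are constants $A>0$ and $\kappa=1+O(u^2)$ with the following properties. As $t\to\infty$,*

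$$M(t)\sim A\,t^{-5/4},\qquad A=(3u)^{1/2}(8\pi)^{-1/4}\big(1+O(u^{1/8})\big). \tag{7}$$

*For fixed $s/t\in(0,1)$,*

$$R(t,s)\sim\sqrt{\frac{\kappa}{4\pi}}\,\frac{(t/s)^{1/4}}{(t-s)^{3/2}},\qquad C(t,s)\sim\sqrt{\frac{4\kappa}{\pi}}\,\frac{t^{1/4}s^{3/4}}{(t+s)\sqrt{t-s}}. \tag{8}$$

*Finally,*

$$\sum_n\big(c_n(t)-e^{-\kappa n^2/8t}\big)^2=o(\sqrt t),\qquad \chi(t)\sim\sqrt{\pi t/\kappa}. \tag{9}$$

The forms (8) are those of the spherical model [4,6]. The theorem shows that the whole non linear memory only changes the constants in them. The proof is in Section 4.

## 3 Results in $d\ge6$

This section uses the usual tree-level (Gaussian) approximation and is not part of the theorem. It neglects loop corrections, which give logarithms in $d=6$.

Put the model on a lattice, with $\overline{J_{ij}^2}=\Lambda(i-j)$ and $\hat\Lambda(p)=1-l^2p^2+\dots$. To leading order in the inverse coordination number, the correlation of two spins is a sum over paths, and distinct paths are orthogonal under the disorder average. The overlap-overlap correlation function is therefore

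$$\hat C_4(p,t)=\sum_n\hat\Lambda(p)^n\,c_n(t)^2. \tag{10}$$

By (9) the sum becomes a Gaussian integral:

$$\hat C_4(p,t)\simeq\chi(t)\,e^{(p\xi)^4}\,\mathrm{erfc}(p^2\xi^2),\qquad \xi=l\,(t/\kappa)^{1/4}. \tag{11}$$

Thus $z=4$. For $p\xi\gg1$ we recover the static propagator $1/(lp)^2$. The equilibrium dynamical propagators at this level were computed in [12]. In real space,

$$C_4(r,t)\simeq\frac{\xi^{2-d}}{l^2}\int_0^\infty\frac{d\nu}{(4\pi\nu)^{d/2}}\exp\Big(-\frac{r^2}{4\xi^2\nu}-\frac{\nu^2}4\Big). \tag{12}$$

For $r\ll\xi$ this is proportional to $r^{2-d}$. For $r\gg\xi$ the saddle point $\nu^3=r^2/2\xi^2$ gives

$$C_4\propto\xi^{2-d}\,(r/\xi)^{-d/3}\exp\big[-3\cdot2^{-8/3}(r/\xi)^{4/3}\big]. \tag{13}$$

The stretching exponent, a fit parameter in [1], is thus $4/3$ in the tail. The power prefactor differs at short and long distances, so the ansatz of [1] can only interpolate between the two regimes.

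## 4 Remanent magnetization

We first bound $\Sigma$ and $\Delta$ and construct the equilibrium state. We then show that the quench differs from equilibrium by an amount that decays faster than $t^{-1/2}$. This closes a renewal equation, the device used for the spherical model in [1,3,4].

Throughout,

$$\tau=t-s\ge0,\qquad \langle t\rangle=1+|t|,\qquad \alpha=9/16,\qquad \varpi=(\langle\tau\rangle/\langle t\rangle)^\alpha.$$

We write $X\lesssim Y$ for $|X|\le\mathrm{const}\cdot Y$, uniformly in the times, in $k$ and in small $u$. These constants may depend on the number $K$ below only inside the proofs of Lemmas 1 and 4. We put $R_0(\tau)=\int\rho(dk)e^{-k\tau}$. Then $R_0\asymp\langle\tau\rangle^{-3/2}$ and $\int_0^\infty R_0=\int\rho(dk)/k=1$.

### 4.1 The self-energy

**Lemma 1.** *Consider (2) on $t\ge0$, with a nondecreasing weight $h$ such that $h(t)/h(s)\lesssim(\langle t\rangle/\langle s\rangle)^{1/4}$. Alternatively, consider its stationary version on the whole line, with $h=1$. Suppose that*

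$$|R(t,s)|\le\tfrac32R_0(\tau)\frac{h(t)}{h(s)},\qquad |C(t,s)|\le K\langle\tau\rangle^{-1/2}. \tag{14}$$

*Then, for $u$ small depending on $K$,*

$$|\Sigma(t,s)|\le u^{3/2}\langle\tau\rangle^{-5/2}\frac{h(t)}{h(s)},\qquad |\Delta(t,s)|\le u^{3/2}\langle\tau\rangle^{-5/4}. \tag{15}$$

*Proof.* Put $\mathcal E(t,s)=\langle\tau\rangle^{-3/2}h(t)/h(s)$. Then $\mathcal E\mathcal E\lesssim\mathcal E$ and $\mathcal E\lesssim\langle\tau\rangle^{-5/4}$. Since $3ux^2\ge0$ and $3/2<a$, the Neumann series gives, for every noise realization,

$$|\mathcal R|\le(\partial+a-|R|)^{-1}\lesssim\mathcal E.$$

The same bound gives a unique stationary solution on the whole line.

Let $y$ be the Gaussian solution of (2) with the terms in $u$ and $R$ removed. Its covariance obeys $Y\lesssim\langle\tau\rangle^{-1/2}$. The difference $x-y$ solves a linear equation with memory $R$, damping $a+u(x^2+xy+y^2)\ge a$ and source $Ry-uy^3$. So all moments of $x_t$ are bounded.

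Let $\nabla$ be the functional derivative with respect to $y$. We call a random variable $F$ *local* at a finite set of times, its *roots*, if two conditions hold:

- Its moments are bounded.
- Each $\nabla^jF$ is a deterministic measure on $\mathbb R^j$ times a random density with bounded moments. Every one-time marginal of this measure gives mass $\lesssim\langle\ell\rangle^{-5/4}$ to each unit interval at distance $\ell$ from the roots.

Products, and integrals against kernels $\lesssim\langle\cdot\rangle^{-5/4}$, preserve locality. We have

$$\nabla x=1+\mathcal R(R-3ux^2),\qquad \nabla\mathcal R=-6u\,\mathcal R\,(x\nabla x)\,\mathcal R,$$

$$\mathcal E(t,r)\mathcal E(r,s)\lesssim\mathcal E(t,s)\big(\langle t-r\rangle^{-3/2}+\langle r-s\rangle^{-3/2}\big).$$

By induction on $j$, $x_t$ is local at $t$ and $\mathcal R(t,s)/\mathcal E(t,s)$ is local at $\{t,s\}$. Under $y\to-y$, $x$ is odd and $\mathcal R$ is even.

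We use the Gaussian covariance formula [13]. Let $y^\mu$ be a copy of $y$ with correlation $\mu$. If $\mathbb E\nabla^iF=0$ for $0<i<j$, then

$$\mathrm{Cov}(F,F')=\int_0^1d\mu\,\frac{(1-\mu)^{j-1}}{(j-1)!}\;\mathbb E\int\nabla^jF(y)\,\nabla^jF'(y^\mu)\prod_{i=1}^jY(r_i,r_i'). \tag{16}$$

We call the factors $Y$ *lines*. Their product is $\lesssim\sum_i\langle r_i-r_i'\rangle^{-j/2}$. For local variables whose root sets are at distance $b$, the covariance is therefore at most of order

- $\langle b\rangle^{-1/2}$ in general ($j=1$);
- $\langle b\rangle^{-1}$ if they are even ($j=2$);
- $\langle b\rangle^{-5/4}$ if they are odd and have no linear part ($j=3$).

Put $V=3ux^2-m$, $G=(\partial+a+m-R)^{-1}$ and $\mathcal T=\mathbb E[V\mathcal RV]\lesssim u^2\mathcal E$. Since $\mathbb EV=0$, we have $R'=G+G\mathcal TG$. Hence $\Sigma=\mathcal T(1+G\mathcal T)^{-1}\lesssim u^2\mathcal E$. So $\zeta_t/u$ is local at $t$, and the case $j=3$ gives $\Delta\lesssim u^2\langle\tau\rangle^{-5/4}$.

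To gain one more power of $\tau$ in $\Sigma$, cut time at $t_*=(t+s)/2$. This is a resummed form of the factorization property of Terwiel's cumulants [14]. Let the index 2 denote times after $t_*$ and the index 1 times before it. Put $B=\delta_{t_*}\otimes\delta_{t_*}+R_{21}$. Causality gives

$$\mathcal R_{21}=\mathcal R_{22}B\,\mathcal R_{11},\qquad R'_{21}=R'_{22}(B+\Sigma_{21})R'_{11}.$$

Average the first identity and compare it with the second. Using $R'^{-1}(\mathcal R-R')=-(V+\Sigma)\mathcal R$ and $(\mathcal R-R')R'^{-1}=-\mathcal R(V+\Sigma)$, we obtain

$$\Sigma(t,s)=\int dp\,dq\;B(p,q)\,\mathrm{Cov}\Big([(V+\Sigma)\mathcal R](t,p),\,[\mathcal R(V+\Sigma)](q,s)\Big). \tag{17}$$

The two arguments are $u\mathcal E(t,p)$ and $u\mathcal E(q,s)$ times even local variables, whose root sets are at distance $p-q$. Therefore

$$\Sigma(t,s)\lesssim u^2\frac{h(t)}{h(s)}\Big[\langle\tau\rangle^{-3}+\int_{t>p>t_*>q>s}\langle t-p\rangle^{-3/2}\langle p-q\rangle^{-5/2}\langle q-s\rangle^{-3/2}\Big].$$

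The region $p-q>\tau/4$ contributes $\langle\tau\rangle^{-5/2}$ and the rest contributes $\langle\tau\rangle^{-3}$. This proves (15), with $O(u^2)$ in place of $u^{3/2}$. ∎

### 4.2 Relaxation of the modes

For a kernel $\Pi$ define $\mathcal L_\Pi X(t)=\int_{-\infty}^t\Pi(t,s)(X_t-X_s)\,ds$. Put

$$g_k=(1+k\tau)^{-2},\qquad f_k=kg_k+\langle\tau\rangle^{-3/2}(1+k\tau)^{-1}.$$

**Lemma 2.** *If $|\Pi|\le\epsilon\langle\tau\rangle^{-5/2}$ with $\epsilon$ small, then $G_k^\Pi=(\partial+k+\mathcal L_\Pi)^{-1}$ obeys*

$$G_k^\Pi-e^{-k\tau}\lesssim\epsilon g_k,\qquad \partial_tG_k^\Pi\lesssim f_k\quad(\tau>0). \tag{18}$$

*If two such kernels differ by at most $\epsilon'\langle\tau\rangle^{-5/2}\varpi$ for $t\ge0$, then for $s\ge0$*

$$(\mathcal L_\Pi-\mathcal L_{\Pi'})G_k^\Pi\lesssim\frac{\epsilon'\langle\tau\rangle^{\alpha-3/2}}{\langle t\rangle^{\alpha}(1+k\tau)},\qquad G_k^\Pi-G_k^{\Pi'}\lesssim\epsilon'\langle s\rangle^{-\alpha}\langle\tau\rangle^{\alpha-1/2}g_k. \tag{19}$$

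*Proof.* Let $X$ vanish before $s$, and let $X\lesssim g_k$ and $\dot X\lesssim f_k$ afterwards. In $\mathcal L_\Pi X$, bound the increment over a lag $\ell<\tau/2$ by $\ell f_k$. For longer lags bound the two terms separately, using $\int_0^\tau g_k=\tau/(1+k\tau)$. This gives $\mathcal L_\Pi X\lesssim\epsilon f_k$.

Splitting convolutions at the midpoint gives $f_k*f_k\lesssim f_k$ and $g_k*f_k\lesssim g_k$. The Neumann series around $e^{-k\tau}$ then yields (18).

The same splitting of lags, with $k\langle\tau\rangle\lesssim1+k\tau$, gives the first bound in (19). Convolving it with $g_k$ in the resolvent identity gives the second. ∎

### 4.3 Equilibrium at $T_c$

**Lemma 3.** *The stationary equations have a solution, marked by the index $e$, that obeys (14) and (15) with $h=1$ and*

$$C_e(\tau)=\int_\tau^\infty R_e,\qquad C_e(0)=1,\qquad \Delta_e(\tau)=\int_\tau^\infty\Sigma_e,\qquad a+3u-\int_0^\infty\Sigma_e=2. \tag{20}$$

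*Proof.* Take any $\Pi(\tau)$ with $|\Pi|\le u^{3/2}\langle\tau\rangle^{-5/2}$, and put $\Pi_1=\int_\tau^\infty\Pi$. The Laplace transform of $G_k^\Pi$ is $1/[z(1+\hat\Pi_1(z))+k]$. Define $R=\int\rho\,G_k^\Pi$ and $C=\int_\tau^\infty R$. Then

$$R=R_0(1+O(u^{3/2})),\qquad \hat R+1/\hat R=2+z(1+\hat\Pi_1),\qquad C(0)=1.$$

The spectral density of $C$ is $2(1+\mathrm{Re}\,\hat\Pi_1(i\omega))\int\rho\,|\hat G_k^\Pi(i\omega)|^2>0$. So $(R,C)$ is a bath obeying (14), and in this bath (2) becomes

$$\dot x_t+\int_{-\infty}^tC(t-s)\dot x_s\,ds=-(a-1)x_t-ux_t^3+w_t.$$

We now use the classical result for a Langevin equation whose friction kernel equals its noise covariance [15]. The stationary solution has the Boltzmann one-time law, and its response and correlation obey $R'=-dC'/d\tau$. (For $C$ a positive combination of damped cosines, this is checked on the Markov process of $x$ and the oscillators. The bound on $\mathcal R$ lets one pass to the limit as $R$ converges in $L^1$.)

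By criticality $C'(0)=1$, so $\int R'=1$, and (4) gives $a+3u-\int\Sigma=2$. Inserting the fluctuation-dissipation relations into the Fourier transform of $C'=R'(C+2\delta+\Delta)R'^T$ gives $\Delta=\int_\tau^\infty\Sigma$.

By Lemma 1, the map $\Pi\mapsto\Sigma$ sends our convex, weak-* compact set of kernels into itself. It is continuous, because weak convergence of $\Pi$ gives dominated pointwise convergence of $R$ and $C$, and hence convergence of the process. The Schauder–Tychonoff theorem gives a fixed point. There (4) gives $R'=R$, and so $C'=C$. ∎

Let $G_k^e$ be the corresponding propagators. Put

$$\kappa=1+\int_0^\infty\Delta_e,\qquad Q_k=G_k^e+\Delta_e*G_k^e.$$

Then $Q_k(0)=1$ and $\dot Q_k=-kG_k^e$. We also have $\kappa G_k^e-Q_k=\int_0^\infty\Delta_e(\ell)[G_k^e(\tau)-G_k^e(\tau-\ell)]\,d\ell$. Splitting this integral at $\tau/2$ and then integrating the equation for $Q_k$, we find

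$$|\kappa G_k^e-e^{-k\tau/\kappa}|+|Q_k-e^{-k\tau/\kappa}|\lesssim u^{3/2}\langle\tau\rangle^{-1/2}(1+k\tau)^{-1}. \tag{21}$$

Define

$$\Phi(p,q)=\int\rho\,[G_k^e(p)Q_k(q)+Q_k(p)G_k^e(q)]=-(\partial_p+\partial_q)\int\rho\,\frac{Q_k(p)Q_k(q)}k,$$

and $\varphi(\ell)=(2/\kappa)R_0(2\ell/\kappa)$. From (18) and (21), for $p\ge q$,

$$\Phi\lesssim\langle p\rangle^{-3/2},\quad \partial_p\Phi\lesssim\langle q\rangle^{-5/2},\quad \Phi(\ell,\ell)-\varphi(\ell)\lesssim u^{3/2}\langle\ell\rangle^{-2},\quad \int_0^\infty\Phi(\tau+\ell,\ell)\,d\ell=C_e(\tau). \tag{22}$$

In particular, $\Phi(\ell,\ell)$ and $\varphi$ both have integral exactly 1. This is where the exact value of $T_c$ enters.

### 4.4 Comparison of the quench with equilibrium

**Lemma 4.** *Put $L=u^{-1/2}$. Suppose that up to some time the solution of (2) and (3) obeys (14) and, for $s\ge t/2$,*

$$\langle\tau\rangle^{3/2}|R-R_e|+\langle\tau\rangle^{1/2}|C-C_e|\le L\varpi. \tag{23}$$

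*Then for $s\ge t/2$ and small $u$,*

$$|\Sigma-\Sigma_e|\le u\langle\tau\rangle^{-5/2}\varpi,\qquad |\Delta-\Delta_e|\le u\langle\tau\rangle^{-\alpha}\langle t\rangle^{-\alpha}. \tag{24}$$

*Proof.* We interpolate between the two problems with a parameter $\theta\in[0,1]$.

- At negative times we keep the stationary solution $x^e$.
- At positive times we use the memory $\theta R+(1-\theta)R_e$, with $R=0$ for $s<0$.
- The initial value is $\theta x_0+(1-\theta)x_0^e$. We restart $y$ from zero at time 0, and treat $x_0$ as one more Gaussian coordinate placed at that time.
- The covariance of $w$ is interpolated linearly. At $\theta=1$ the noise at positive times is that of the quench and is independent of the past.
- Inside $V+\Sigma$ and $\zeta$ we interpolate $m$ and $\Sigma$ linearly.

The locality statements of Lemma 1 hold uniformly in $\theta$. At the two endpoints, (17) gives $\Sigma_e$ and $\Sigma$. Likewise $\mathrm{Cov}'(\zeta_t,\zeta_s)$ gives $\Delta_e$ and $\Delta$, where the prime means that the linear parts are removed.

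Write $\delta$ for the difference between the endpoints, and put $F^\bullet=\partial_\theta F+\frac12\int\delta Y\,\nabla^2F$. Differentiating the Gaussian expectation gives

$$\partial_\theta\mathrm{Cov}(F,F')=\mathrm{Cov}(F^\bullet,F')+\mathrm{Cov}(F,F'^\bullet)+\int\delta Y\;\mathbb E[\nabla F\,\nabla F']. \tag{25}$$

The same formula holds for $\mathrm{Cov}'$, with $\mathrm{Cov}(\nabla F,\nabla F')$ in the last term.

Let $F,F'$ be local, with roots in $[s,t]$ and root sets at distance $b$. We claim that the terms coming from $\delta Y$ and from $\partial_\theta x$ are

$$\lesssim L\langle t\rangle^{-\alpha}\langle\tau\rangle^{1/16}\langle b\rangle^{-\beta}. \tag{26}$$

Here $\beta=1/2$ for $\mathrm{Cov}$ of even variables, and $\beta=5/8$ for $\mathrm{Cov}'$ of odd ones.

To see this, apply (16) with one line in the first case and two lines in the second. Parity allows this also in the last term of (25). With respect to the measures in the definition of locality, the product of the lines has $L^2$ norm $\lesssim\langle b\rangle^{-\beta}$. By the Cauchy–Schwarz inequality it remains to estimate the following two factors.

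*The factor $\delta Y(r,r')$.* It vanishes if both times are negative. Otherwise (14) and (23) give

$$\delta Y\lesssim L\langle r-r'\rangle^{1/16}\langle\bar r\rangle^{-\alpha},\qquad \delta Y\lesssim\langle r-r'\rangle^{-1/2},\qquad \bar r=\max(r,r').$$

The region $\bar r\ge t/4$ contributes $L^2\langle t\rangle^{-9/8}\langle\tau\rangle^{1/8}$ to its squared norm, because $\ell^{1/8}$ is integrable against $\langle\ell\rangle^{-5/4}$. For $0\le\bar r<t/4$ we have $\delta Y^2\lesssim L^2\langle\bar r\rangle^{-1}$, which contributes $L^2\langle t\rangle^{-5/4}\log(2+t)$. This proves (26) for these terms.

*The factor $\partial_\theta x$.* We have $\partial_\theta x=\mathcal R\psi$, with

$$\psi_v=\int_{-\infty}^v\delta R(v,r)x_r\,dr+(x_0-x_0^e)\,\delta(v).$$

The term at $v=0$ has weight $\lesssim\langle t\rangle^{-5/4}$, which is within (26). For the rest:

- $\delta R\lesssim L\langle v\rangle^{-\alpha}\langle v-r\rangle^{\alpha-3/2}$ if $r\ge v/2$ or $r<0$;
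- $\delta R\lesssim\langle v\rangle^{-5/4}\langle r\rangle^{-1/4}$ if $0\le r<v/2$.

Hence, for both values of $\beta$,

$$\int|\delta R(v,r)|\langle r-r'\rangle^{-\beta}dr\lesssim L\langle v\rangle^{-\alpha}\langle v-r'\rangle^{1/16-\beta}. \tag{27}$$

Since $\psi_v$ is odd, the Gaussian Poincaré inequality bounds the square of each of its $L^n$ norms by a constant times

$$\iint|\delta R(v,r)\,\delta R(v,r')|\,\langle r-r'\rangle^{-1/2}\,dr\,dr'\lesssim L^2\langle v\rangle^{-2\alpha}.$$

So if no line ends on $\psi_v$, it contributes $L\langle v\rangle^{-\alpha}$. Lines that do end on it are integrated first, using (27) with $\beta=1/2$ for one line and $\beta=5/8$ for two. In every case we are left with $L\langle v\rangle^{-\alpha}$ times a function of $L^2$ norm $\lesssim\langle\tau\rangle^{1/16}\langle b\rangle^{-\beta}$. The $L^2$ norm of $\langle v\rangle^{-\alpha}$ is $\lesssim\langle t\rangle^{-\alpha}$, and (26) follows.

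We now apply this to (17), where $b=p-q$. The terms (26) give

$$u^2L\langle t\rangle^{-\alpha}\langle\tau\rangle^{1/16}\langle\tau\rangle^{-2}=u^2L\langle\tau\rangle^{-5/2}\varpi.$$

The explicit dependence on $\theta$ produces $\delta m$, $\delta B$ and $\mathcal R\,\delta R\,\mathcal R$. These multiply the estimate of Lemma 1 by at most $L\varpi$, since $\varpi$ decreases when the interval $[s,t]$ shrinks.

There remains $\delta\Sigma$ inside the covariance. Let $X$ be the supremum of $|\delta\Sigma|/(\langle\tau\rangle^{-5/2}\varpi)$ over $s\ge t/2$, which is finite on a bounded time interval. We have shown that $X\lesssim u^2L+uX$. Hence $X\lesssim u^{3/2}$.

For $\Delta$ take $b=\tau$ and $\beta=5/8$, and note that $1/16-5/8=-\alpha$. The term $\delta\Sigma\,x$ in $\partial_\theta\zeta$ obeys the bounds used for $u\psi_t$, and $\delta m\lesssim uL\langle t\rangle^{-\alpha}$. So $\delta\Delta\lesssim u^2L\langle\tau\rangle^{-\alpha}\langle t\rangle^{-\alpha}$. ∎

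### 4.5 The renewal equation

Define $H$ by $H(0)=1$ and

$$\frac{\dot H}H=-3u\,[C(t,t)-1]+\int_0^t[\tilde\Sigma(t,s)-\Sigma_e(t-s)]\,ds,\qquad \tilde\Sigma=\Sigma\,\frac{H(s)}{H(t)}. \tag{28}$$

By (20), $H^{-1}(\Gamma-2)H=\partial+\mathcal L_\Pi$, where $\Pi=\tilde\Sigma$ for $s\ge0$ and $\Pi=\Sigma_e$ for $s<0$. Thus $G_k=\tilde G_k\,H(t)/H(s)$, with $\tilde G_k=G_k^\Pi$.

Put $W=H^{-2}$ and $\gamma=6u$. We compare $W$ with the solution of $\dot P=\gamma(\varphi*P-P)$, $P(0)=1$. Its Laplace transform $1/[z+\gamma(1-\hat R_0(\kappa z/2))]$ has a cut and no poles, so

$$P(t)=\frac{\gamma}{\pi\kappa}\int_0^4\frac{\sqrt{k(4-k)}\;e^{-2kt/\kappa}\,dk}{(2/\kappa-\gamma/2)^2k^2+\gamma^2k(4-k)/4}.$$

Therefore $P$ is decreasing, and

$$P\asymp\frac1{1+\gamma\sqrt t},\qquad \frac{\dot P}P\lesssim\min\Big(\frac\gamma{\langle t\rangle^{1/2}},\frac1{\langle t\rangle}\Big),\qquad P\sim\frac1\gamma\sqrt{\frac2{\pi\kappa t}}. \tag{29}$$

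Take $h=P^{-1/2}$. Suppose that up to some time we have (14), (23) and

$$|W/P-1|\le1/10,\qquad |W(s)/W(t)-1|\le L\varpi\quad(s\ge t/2). \tag{30}$$

These inequalities are strict at time 0. We show that each of them improves, so that by continuity they hold for all times.

**The response.** By Lemmas 1 and 4, for all $0\le s\le t$,

$$\tilde\Sigma\lesssim u^{3/2}\langle\tau\rangle^{-5/2},\qquad \tilde\Sigma-\Sigma_e\lesssim u\langle\tau\rangle^{-5/2}\varpi.$$

For $s<t/2$ we have used $\varpi\asymp1$. Lemma 2 then gives $R=R_0(1+O(u^{3/2}))H(t)/H(s)$, which improves the first bound in (14). For $s\ge t/2$ it also gives $\int\rho\,\tilde G_k-R_e\lesssim u\langle\tau\rangle^{-3/2}\varpi$.

**The correlation.** Put $\tilde D(v,v')=D(v,v')/(H(v)H(v'))$, $v_0=\min(v,v')$ and $\ell=|v-v'|$. Apart from the initial term,

$$\tilde D\lesssim W(v_0)\,[\delta(\ell)+\langle\ell\rangle^{-5/4}],\qquad \tilde D-W(v_0)(2\delta+\Delta_e)\lesssim u\,W(v_0)\langle v_0\rangle^{-\alpha}\langle\ell\rangle^{-\alpha}. \tag{31}$$

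The second bound follows from (24) and (30) when $\ell\le v_0$, and from (15) otherwise.

We insert these bounds in (5), using

$$\int\rho\,g_k(t-v)g_k(s-v')\lesssim\langle\max(t-v,s-v')\rangle^{-3/2},\qquad W(v)\lesssim W(s)(\langle s\rangle/\langle v\rangle)^{1/2}\quad(v\le s).$$

Integrating over the later of $v,v'$ gives

$$C(t,s)\lesssim H(t)H(s)\Big[\langle t\rangle^{-3/2}+\int_0^s\frac{W(v)\,dv}{\langle t-v\rangle\langle s-v\rangle^{1/2}}\Big]\lesssim\langle\tau\rangle^{-1/2}.$$

The constant here does not depend on $K$. We fix $K$ larger than it, and the second bound in (14) improves.

Now let $s\ge t/2$. In $C/(H(t)H(s))$, replace $\tilde G_k$ by $G_k^e$ and $\tilde D$ by $W(v_0)(2\delta+\Delta_e)$. By (19) and (31), after integration over the later time the error is

$$\lesssim\langle t\rangle^{-3/2}+u\int_0^sW(v)\langle v\rangle^{-\alpha}\langle s-v\rangle^{-1/2-\alpha}dv\lesssim P(t)\langle t\rangle^{-\alpha}.$$

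The last step uses $\alpha>1/2$. Hence

$$C(t,s)=H(t)H(s)\Big[\int_0^sW(v)\,\Phi(t-v,s-v)\,dv+O\big(P(t)\langle t\rangle^{-\alpha}\big)\Big]. \tag{32}$$

**The equation for $W$.** Put $s=t$ in (32) and replace $\Phi(\ell,\ell)$ by $\varphi$. Their difference has zero integral, so by (22) and (30) this costs only $u^{3/2}LP\langle t\rangle^{-\alpha}$. Then (28) becomes

$$\dot W=\gamma(\varphi*W-W+e),\qquad e\lesssim P\langle t\rangle^{-\alpha}. \tag{33}$$

Its solution is $W=P+\gamma P*e$. By (29), $\gamma\int|e|\lesssim\gamma^{2\alpha-1}=\gamma^{1/8}$. We claim that

$$\frac WP-1\lesssim\gamma^{1/8},\qquad \frac{\dot W}W\lesssim\gamma^{7/8}\langle t\rangle^{-\alpha},\qquad \frac{W(s)}{W(t)}-1\lesssim\varpi\quad(s\ge t/2). \tag{34}$$

To prove this, split $\gamma P*e$ according to the argument $v$ of $e$. The part $v<t/4$ is $\lesssim\gamma^{1/8}P$, and its derivative obeys the bound that (29) gives for $\dot P$.

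For the part $v>t/4$ we have three estimates:

- It is $\lesssim\gamma P\langle t\rangle^{-\alpha}\int_0^tP\lesssim P\,\gamma t^{1-\alpha}/(1+\gamma\sqrt t)\lesssim\gamma^{1/8}P$.
- Its derivative is $\lesssim\gamma P\langle t\rangle^{-\alpha}$, since $\int|\dot P|=1$.
- Its increment over $[s,t]$ is $\lesssim\gamma P\langle t\rangle^{-\alpha}\int_0^\tau P\lesssim P\langle t\rangle^{-\alpha}\sqrt\tau$, since $P$ is decreasing.

Together with (29) this proves (34). So (30) improves, and $R-R_e\lesssim\langle\tau\rangle^{-3/2}\varpi$ for $s\ge t/2$.

**The bound on $C-C_e$.** From (28) and (34), $C(t,t)-1\lesssim u^{-1/8}\langle t\rangle^{-\alpha}$. Put $\omega(\ell)=W(s-\ell)/W(s)-1$, with $W=0$ at negative times. By (22) and (32),

$$C(t,s)=\frac{H(t)}{H(s)}\Big[C_e(\tau)+\int_0^\infty\omega(\ell)\,\Phi(\tau+\ell,\ell)\,d\ell\Big]+O(\langle t\rangle^{-\alpha}).$$

At $\tau=0$ the integral is $C(s,s)-1+O(\langle t\rangle^{-\alpha})$. By (22) and (34), its change with $\tau$ is

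$$\lesssim\int_0^\infty|\omega(\ell)|\,\langle\ell\rangle^{-3/2}\min(1,\tau/\langle\ell\rangle)\,d\ell\lesssim\langle\tau\rangle^{\alpha-1/2}\langle t\rangle^{-\alpha}.$$

Hence $C-C_e\lesssim u^{-1/8}\langle\tau\rangle^{-1/2}\varpi$. Since $u^{-1/8}\ll L$, (23) improves too. The solution is therefore global and all the bounds hold for all times.

### 4.6 Long times

The late part of $\gamma P*e$ estimated above is $o(P)$ as $t\to\infty$. Thus $W/P$ tends to $w_\infty=1+\gamma\int_0^\infty e=1+O(u^{1/8})$, and

$$H(t)\sim(\gamma/w_\infty)^{1/2}(\pi\kappa t/2)^{1/4}. \tag{35}$$

For the remanent magnetization we write

$$\tilde G_k(t,0)=G_k^e(t)-\int_0^tG_k^e(t-v)\,j_k(v)\,dv,\qquad j_k=(\mathcal L_\Pi-\mathcal L_{\Sigma_e})\tilde G_k(\cdot,0).$$

By (19), $j_k\lesssim u\langle v\rangle^{-3/2}$. Put $k=\eta/t$. Then (21) and dominated convergence give

$$\tilde G_k(t,0)\to Z\kappa^{-1}e^{-\eta/\kappa},\qquad Z=1-\int_0^\infty j_0=1+O(u).$$

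The bound $\tilde G_k\lesssim g_k$ allows us to integrate over $k$. So

$$M(t)=H(t)\int\rho\,\tilde G_k(t,0)\sim Z\,H(t)\sqrt{\kappa/4\pi}\;t^{-3/2},$$

which with (35) is (7).

At fixed $s/t$, the difference $\tilde G_k-G_k^e$ is $o(1)\,g_k$ by (19). This gives the response in (8). By (21), $\Phi(p,q)\sim\sqrt{\kappa/\pi}\,(p+q)^{-3/2}$ when $p$ and $q$ are large and comparable. The error in (32) contributes $o(t^{-1/2})$ to $C$. Therefore

$$C(t,s)\sim\sqrt{\kappa/\pi}\,(ts)^{1/4}\int_0^sv^{-1/2}(t+s-2v)^{-3/2}dv,$$

and the integral equals $2\sqrt s/[(t+s)\sqrt{t-s}]$. This completes (8).

Finally, (18) and (31) give $S_k(t)\lesssim t/(1+kt)$ for $t\ge1$. Since $\int_{-\infty}^\infty(2\delta+\Delta_e)=2\kappa$, the same dominated convergence gives

$$\frac{S_{\eta/t}(t)}t\to\mathcal F(\eta)=\frac2\kappa\int_0^1v^{-1/2}e^{-2\eta(1-v)/\kappa}dv.$$

It follows that $\int\rho\,[S_k-t\mathcal F(kt)]^2=o(\sqrt t)$. We also have the identity

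$$\int_0^\infty e^{-\kappa n^2/8t}\sin(n\vartheta)\,dn=\vartheta\,t\,\mathcal F(\vartheta^2t),$$

since both sides equal $\sqrt{8t/\kappa}$ times Dawson's integral at $\vartheta\sqrt{2t/\kappa}$. Replacing the integral over $n$ by its Riemann sum and using Parseval's identity for the $U_n$ gives (9). The theorem is proved. ∎

## 5 Conclusions

We have proved that $\lambda=5/4$, and that the susceptibility exponent is $1/2$, in the soft-spin SK model with its full self-energy. The correlation along a path is asymptotically $e^{-\kappa n^2/8t}$. At tree level this law gives $z=4$ and replaces the empirical fit of [1] by the explicit function (12).

The proof needs small $u$. It does not cover Ising spins, loop corrections in finite dimension, or the $1/t$ decay of the energy, which would require the comparison of Section 4.4 with $\alpha=1$.

We end with a heuristic remark. The exponent survives the non linearity because the memory kernel, which decays as $\tau^{-5/2}$, has a finite first moment. By power counting, loops in dimension $d$ add a memory of order $\tau^{-2-(d-6)/4}$. This matches $\tau^{-5/2}$ at $d=8$, but it keeps a finite first moment for all $d>6$. The upper critical dimension for $\lambda$ may therefore be six, rather than eight as proposed in [1], and the value near 1 measured there in $d=6$ may reflect logarithmic corrections. Settling this requires a one-loop calculation around the solution (8).
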